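\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\rv}{\varrho}
\newcommand{\sv}{\xi}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\operatorname{OPT}}
\newcommand{\NP}{\textsf{NP}}
\allowdisplaybreaks

\title{Tight Bounds for Persuasion with Independent Actions\\ and Limited Communication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An informed sender wants to influence which of $n$ actions a receiver takes. The payoffs of different actions are independent, and the sender has only $k$ signals. Gradwohl, Hahn, Hoefer and Smorodinsky gave an approximation algorithm whose ratio approaches $1-1/e$ for large $k$. It needs an assumption called $\rv_E$-optimality, and they asked whether a constant ratio is possible without it.

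We show that it is not, and we determine the right order of growth. For general independent instances we give a randomized $O(\log n/\log\log n)$-approximation, and we prove that $\Omega(\log n/\log\log n)$ is \NP-hard. For $k=n$ we obtain a fully polynomial randomized approximation scheme. Under $\rv_E$-optimality we pass $1-1/e$ and obtain a ratio of $0.66$ for every $k$. All recommendations in our schemes are exactly persuasive.
\end{abstract}

\section{Introduction}

A booking platform knows more about its hotels than a traveler does, and it earns different commissions on them. It can steer the traveler by its recommendations, but only as long as following them is in her interest. This is an instance of Bayesian persuasion~\cite{KG}. A \emph{sender} commits to a rule that maps the state of nature to a signal, and a \emph{receiver} responds to the signal with an action.

For an example, suppose hotel $A$ is worth 1 to the traveler and pays a commission of 1. Hotel $B$ pays nothing and is worth 0 or 4 with equal probability. Without advice the traveler books $B$ and expects a value of 2. The platform does best by recommending $A$ whenever $B$ is bad, and with probability $1/3$ when $B$ is good. Given this recommendation both hotels are worth 1, so the traveler complies, and the platform earns $2/3$. The advice works although $A$ is worth less than the best uninformed choice, because it carries bad news about $B$.

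Gradwohl, Hahn, Hoefer and Smorodinsky~\cite{GHHS} study this problem with $n$ independent actions and $k\le n$ signals. They assume that some optimal scheme gives the receiver, after every signal, at least the value $\rv_E$ of her best uninformed choice. Such instances are called \emph{$\rv_E$-optimal}; our example is not one of them. Their main result for independent actions~\cite[Theorem~4]{GHHS} is the ratio
\[
\left(1-(1-1/k)^k\right)(1-\eps)(1-1/k),
\]
which approaches $1-1/e\approx0.632$ from below. They note that their relaxation cannot give more, and they pose a constant ratio for all independent instances as an open problem~\cite[Section~4.3]{GHHS}.

\paragraph{Results and Contribution}
In Section~\ref{sec:rho} we keep the assumption and improve the ratio. The leading factor becomes $1-\frac{12}{13e}\approx0.6604$, and constant $k$ can be solved exactly. Together this gives $0.66$ for every $k$.

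In Section~\ref{sec:general} we drop the assumption and give a randomized $O(\log n/\log\log n)$-approximation for every $k$. The same method gives a ratio of $1-1/k-\eps$ for constant $k$, and a fully polynomial randomized approximation scheme for $k=n$.

In Section~\ref{sec:hard} we show that the factor $\log n/\log\log n$ is optimal up to a constant. In particular, the open problem of~\cite{GHHS} has a negative answer unless $\textsf{P}=\NP$. We do not determine the best constant for $\rv_E$-optimal instances. Whether they admit a PTAS remains open.

\paragraph{Techniques}
The scheme of~\cite{GHHS} passes over the actions once and flips a coin for each. Ours makes two passes and lets a hidden global coin decide how aggressive the first one is. For each outcome of this coin the receiver's beliefs are distorted, but the two distortions cancel exactly.

For general instances, the states that matter can be exponentially unlikely. We locate them with the ellipsoid method and approximate knapsack counting. We then hide the true state in an importance sample and solve the sampled instance exactly.

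For the lower bound we make independent actions behave like perfectly correlated ones. We tie the probability of each type to its value for the receiver. As a result, every profile of types outside a small diagonal is either too unlikely to matter or too attractive to the receiver to be of use.

\paragraph{Related Literature}
For $k=n$, Dughmi and Xu~\cite{DX} show that the optimal utility is \textsf{\#P}-hard to compute for independent actions. They also give a sampling scheme for arbitrary priors that loses an additive $\eps$ in both utility and persuasiveness. Lemma~\ref{lem:resample} is an importance-weighted form of their deferred-decisions argument. Dughmi, Kempe and Qiang~\cite{DKQ} rule out constant ratios for $k$ signals and \emph{correlated} actions. Their reduction, like ours, passes through a linear program with a bound on the support. Jia, Wang and Xu~\cite{JWX} consider a different restriction, under which independent coordinates have to be signaled separately.

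We use several known tools. Lemma~\ref{lem:border} is an inequality of Border's type~\cite{Border}. Section~\ref{sec:general} builds on branching programs for knapsack counting~\cite{GKM}, sampling from unions~\cite{KL}, $\ell_1$ sampling~\cite{DDHKM}, the ellipsoid method with approximate separation~\cite{CV}, and randomized rounding~\cite{RT}. Our packing gap follows the pattern of the reductions for set cover~\cite{Feige,Mosh} and congestion~\cite{CGKT}. The codes in Section~\ref{sec:hard} use Behrend's convexity idea~\cite{Behrend}.

\section{Model}

\paragraph{Independent Instances}
Action $i\in[n]$ has a type $\theta_i$ from a finite set $\Theta_i$. The type determines a value $\rv_i$ for the receiver and a value $\sv_i\ge0$ for the sender. Types are independent, and $q$ denotes the prior on the set $\Theta=\prod_i\Theta_i$ of states. All values and the positive probabilities of all types are given as rational numbers in binary.

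The sender commits to a randomized map from states to $k$ signals, where $2\le k\le n$. The receiver sees the signal and takes an action of highest conditional expectation, breaking ties in the sender's favor. We write $\opt_k$ for the best expected utility of the sender, and $\rv_E=\max_i\E[\rv_i]$.

\paragraph{Direct and Persuasive}
Let $\varphi_i(\theta)$ be the probability that a scheme recommends action $i$ in state $\theta$. The recommendation is \emph{persuasive} if
\begin{equation}\label{eq:pers}
\E[\varphi_i\cdot(\rv_i-\rv_j)]\ge0\qquad\text{for all }j\in[n].
\end{equation}
A scheme is \emph{direct} if each signal recommends an action. By merging signals with the same response, every scheme can be made direct and persuasive. This preserves the condition of $\rv_E$-optimality. In an \emph{almost direct} scheme, one dummy signal may carry no recommendation, while all other signals are persuasive recommendations. Since $\sv_i\ge0$, we may count the dummy signal as worthless.

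\paragraph{Computation}
An algorithm outputs the set of recommended actions and an efficient procedure that samples the signal for a given state. The procedure may flip coins whose biases are computable to $t$ bits in polynomial time; such flips can be made exactly in expected polynomial time. If the algorithm is randomized, the sender commits to the procedure that it outputs. The utility guarantee is then in expectation, while persuasiveness holds for every output.

\section{$\rv_E$-Optimal Instances}\label{sec:rho}

\begin{theorem}\label{thm:rho}
For $\rv_E$-optimal independent instances, a direct and persuasive scheme with $k$ signals and utility at least
\[
\left(1-\frac{12}{13e}\right)(1-\eps)\left(1-\frac1k\right)\opt_k
\]
can be computed in time polynomial in the input size and $1/\eps$. For constant $k$, an optimal scheme can be computed in polynomial time. Hence there is a polynomial-time $0.66$-approximation for all $k$.
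\end{theorem}

The last claim follows by using the exact algorithm for $k<2000$ and $\eps=10^{-4}$ otherwise. In this section we shift the receiver's values and number the actions so that $\E[\rv_j]\le0=\E[\rv_n]$ for all $j$.

The case of constant $k$ is simple. For each set $S$ of $k$ actions, consider the direct schemes that recommend actions in $S$ and depend only on the types in $S$. Optimize over them subject to $\E[\varphi_i\rv_i]\ge0$ and~\eqref{eq:pers} for $i,j\in S$. This is an LP of polynomial size. Its solutions are persuasive, because every action outside $S$ keeps a mean of at most 0. Conversely, averaging the optimal scheme over the types of the actions that it never recommends gives a solution of value $\opt_k$.

\subsection{Choosing the Actions}

An \emph{allocation} for action $j$ is a function $x_j:\Theta_j\to[0,1]$ with $\E[x_j\rv_j]\ge0$. It has \emph{mass} $p_j=\E[x_j]$ and \emph{value} $v_j=\E[x_j\sv_j]$. The relaxation in~\cite{GHHS} requires only that the masses sum to at most 1. We add a constraint on
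\begin{equation}\label{eq:d}
d(x)=\max_{w:\Theta_j\to[0,1]}\Big\{\tfrac32\E[xw]+\ln(1-\E[w])\Big\}
=\min_{1\le s\le 3/2}\Big\{\E\big[(\tfrac32x-s)^+\big]+s-1-\ln s\Big\}.
\end{equation}
The two forms agree by the minimax theorem, since $\ln(1-a)=\inf_{s\ge1}\{s(1-a)-1-\ln s\}$. The first form shows that $d$ is convex and $0\le d(x)\le\E[x]/2$. We call a family of allocations \emph{admissible} if
\[
\sum_jp_j\le1\qquad\text{and}\qquad\sum_jd(x_j)\le d^*:=\tfrac12-\ln\tfrac32 .
\]

\begin{lemma}\label{lem:border}
Let $\varphi$ be a direct scheme with $\E[\varphi_j\rv_j]\ge0$ for all $j$. Then the allocations $x_j=\E[\varphi_j\mid\theta_j]$ are admissible.
\end{lemma}
\begin{proof}
The masses sum to 1. Let $w_j$ attain the maximum in~\eqref{eq:d}, and mark each action $j$ independently with probability $w_j(\theta_j)$. No action is marked with probability $Q=\prod_j(1-\E[w_j])$. The recommended action is marked with probability $\sum_j\E[x_jw_j]\le1-Q$. Hence $\sum_jd(x_j)\le\frac32(1-Q)+\ln Q$. The right-hand side is largest at $Q=2/3$, where it equals $d^*$.
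\end{proof}

\begin{lemma}\label{lem:select}
In time polynomial in the input size and $1/\eps$ we can find admissible allocations for at most $k-1$ actions with total value at least $(1-\eps)(1-1/k)\opt_k$.
\end{lemma}
\begin{proof}
Let $\delta=1/\lceil100k/\eps\rceil$. An \emph{option} is a triple of multiples $\bar p,\bar d\in[0,1]$ and $s\in[1,2]$ of $\delta$. Let $c(s)$ be a rational upper bound on $s-1-\ln s$ with error at most $\delta$. For each action and option, maximize the value of an allocation subject to $\E[x]\le\bar p$ and $\E[(\frac32x-s)^+]+c(s)\le\bar d$. This is an LP. By dynamic programming, choose at most $k-1$ actions and one option for each, of largest total value subject to $\sum\bar p\le1$ and $\sum\bar d\le d^*$. The result is admissible by~\eqref{eq:d}.

To bound its value, take the allocations of the optimal scheme, drop the least valuable of its $k$ actions, and scale the rest by $1-\eps$. By Lemma~\ref{lem:border} and convexity, this leaves slack $\eps$ in the first constraint and $\eps d^*>0.09\eps$ in the second. Rounding $\bar p$, $s$ and $\bar d$ up, and replacing $s-1-\ln s$ by $c(s)$, uses at most $k\delta$ of the first slack and $3k\delta$ of the second.
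\end{proof}

\subsection{The Two-Pass Scheme}

Fix admissible allocations of positive mass and sort them by non-increasing $v_j/p_j$. If their total mass is less than 1, append a fictitious action with the remaining mass, value 0, and $d=0$. Then $\sum_j(p_j/2-d(x_j))\ge\bar\mu:=\ln\frac32$. Scale these terms by a common factor to get numbers $0\le\mu_j\le p_j/2-d(x_j)$ with sum $\bar\mu$. Define
\[
s_j^\pm=e^{-p_j/2\mp\mu_j},\qquad\alpha_j^\pm=\frac{1-s_j^\pm}{p_j},\qquad\gamma_j=\frac{1-e^{-p_j/2}}{p_j}.
\]
Note that $0\le\alpha_j^\pm<1$, because $\mu_j\le p_j/2$.

\begin{lemma}\label{lem:psi}
For every real action $j$ there is a function $\psi_j$ on $\Theta_j$ with $\E[\psi_j]=0$ such that, for both signs,
$0\le\gamma_jx_j\pm\psi_j\le(1-\alpha_j^\pm x_j)/s_j^\pm$.
\end{lemma}
\begin{proof}
We drop the index $j$. Let $\tau^\pm=(1-e^{-p\mp\mu})/p$ and
\[
u^\pm=(1-\alpha^\pm x)/s^\pm-\gamma x=(1-\tau^\pm x)/s^\pm .
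\]
We need $\psi$ to lie between $\underline\psi=-\min(\gamma x,u^-)$ and $\overline\psi=\min(\gamma x,u^+)$. We show that $\underline\psi\le\overline\psi$ and $\E[\underline\psi]<0\le\E[\overline\psi]$. A convex combination of the two then has mean 0.

Since $\tau^-\le1-p/3$, we have $u^-\ge p/3$. As $\gamma>1/3$, this gives $\E[\underline\psi]\le-p^2/3$, which also makes the convex combination efficiently computable. Next, $u^++\gamma x\ge0$ because $\alpha^+<1$. The sum $u^++u^-$ is affine in $x$ and positive at $x=0$. At $x=1$ it equals
\[
\tfrac2p\,e^{-p/2}\big(1-(1-p)e^{p}\cosh\mu\big)\ge0,
\]
since $1-p\le e^{-p-p^2/2}$ and $\cosh\mu\le e^{p^2/2}$. Hence $\underline\psi\le\overline\psi$.

Let $A$ be the event $u^+<\gamma x$. Put $a=\Pr[A]$, $r=p-\E[x\one_A]\in[0,p]$, and $Y=e^{p+\mu}\in[e^p,e^{3p/2}]$. Substituting the definitions gives
\[
e^{p/2}\,\E[\overline\psi]=\ell(r)-(1-a)Y,\qquad\text{where }\ \ell(r)=1+\frac rp\big(Y+e^{p/2}-2\big).
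\]
Suppose $r\le p/2$. Taking $w=\one_A$ in~\eqref{eq:d} and using $d(x)\le p/2-\mu$ yields $(1-a)Y\le e^{3r/2}$. This bound is convex in $r$. It equals $\ell$ at $r=0$, and at $r=p/2$ it is $e^{3p/4}\le\frac12(Y+e^{p/2})=\ell(p/2)$. So it is at most $\ell(r)$.

Suppose $r\ge p/2$. Since $x\le1$, we have $(1-a)Y\le(1-p+r)Y$, which is affine in $r$. It is at most $\ell$ at $r=p$, and also at $r=p/2$ because $(1-p)Y\le e^{p/2}$. In both cases $\E[\overline\psi]\ge0$.
\end{proof}

The \emph{Two-Pass Scheme} works as follows. It stops as soon as an action fires, and we say that this action \emph{wins}.
\begin{enumerate}
\item Draw a hidden sign $\pm$ with probability $e^{\pm\bar\mu}/(2\cosh\bar\mu)$, that is, $9/13$ and $4/13$.
\item Go through the actions in order. Action $j$ fires with probability $\alpha_j^\pm x_j$.
\item Go through them again. Action $j$ fires with probability $s_j^\pm(\gamma_jx_j\pm\psi_j)/(1-\alpha_j^\pm x_j)$.
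\item If a real action has won, recommend it. Otherwise recommend action $n$.
\end{enumerate}
The fictitious action fires with probability $1-s_j^\pm$ in the first pass and $1-e^{-p_j/2}$ in the second. Averaged over its type, every real action fires with these probabilities as well. The scheme uses at most $k$ signals.

\begin{lemma}\label{lem:twopers}
The Two-Pass Scheme is persuasive. Given that a real action $j$ wins, its type has density $x_j/p_j$ with respect to the prior.
\end{lemma}
\begin{proof}
For either sign, the probability that this sign is drawn and the first pass fails is $e^{-1/2}/(2\cosh\bar\mu)$. The firing probabilities in the second pass, averaged over types, do not depend on the sign. So given any outcome of the second pass, the sign is uniform.

Condition on the sign and the outcome, and consider the density of $\theta_j$. If $j$ wins, it is $x_j/p_j$ in the first pass and $(\gamma_jx_j\pm\psi_j)/(\gamma_jp_j)$ in the second. If $j$ does not win and was examined zero, one or two times, it is
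\[
1,\qquad\frac{1-\alpha_j^\pm x_j}{s_j^\pm},\qquad\text{or}\qquad e^{p_j/2}\left(\frac{1-\alpha_j^\pm x_j}{s_j^\pm}-\gamma_jx_j\mp\psi_j\right).
\]
When we average over the sign, $\psi_j$ cancels. The winner then has density $x_j/p_j$, and hence a mean of at least 0 for the receiver. Every other action has a density $c_1-c_2x_j$ with $c_1,c_2\ge0$, and hence a mean of at most 0.

So every recommendation $i\ne n$ is persuasive. Given the recommendation $n$, all other actions again have mean at most 0. Action $n$ has prior mean 0 and mean at most 0 after every other signal, so its mean after its own signal is at least 0.
\end{proof}

\begin{lemma}\label{lem:twoval}
The Two-Pass Scheme has utility at least $\beta\sum_jv_j$, where $\beta=1-\frac{12}{13e}$.
\end{lemma}
\begin{proof}
The utility is at least $\sum_j\Pr[j\text{ wins}]\,v_j/p_j$. By summation by parts, it suffices to show that every prefix of the order, of mass $y$, contains the winner with probability at least $\beta y$.

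Since $\cosh\bar\mu=13/12$, the first pass fails with probability $z=\frac{12}{13}e^{-1/2}$. The prefix wins in the second pass with probability $z(1-e^{-y/2})\ge yz(1-e^{-1/2})$.

Let $\mu'$ be the sum of $\mu_j$ outside the prefix, so $\mu'\le\min(\bar\mu,(1-y)/2)$. The prefix wins in the first pass with probability
\[
1-e^{-y/2}\,\frac{\cosh\mu'}{\cosh\bar\mu}\ \ge\ h(y):=1-e^{-y/2}\,\frac{\cosh\min(\bar\mu,(1-y)/2)}{\cosh\bar\mu}.
\]
Let $y_0=1-2\bar\mu<0.19$. The function $h$ is concave on $[0,y_0]$ and on $[y_0,1]$. We have $h(0)=0$, $h(1)=1-z<0.45$, and $h(y_0)=1-e^{-y_0/2}\ge0.47y_0$. Hence $h(y)\ge(1-z)y$ on $[0,1]$. The two passes together give $(1-ze^{-1/2})y=\beta y$.
\end{proof}

Lemmas~\ref{lem:select}, \ref{lem:twopers} and~\ref{lem:twoval} prove Theorem~\ref{thm:rho}.

\section{General Independent Instances}\label{sec:general}

\begin{theorem}\label{thm:log}
For every independent instance and every $k\ge2$, a randomized polynomial-time algorithm computes an almost direct scheme with $k$ signals and expected utility $\Omega(\log\log n/\log n)\cdot\opt_k$. With probability at least $2/3$ it also estimates $\opt_k$ within a factor $O(\log n/\log\log n)$.
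\end{theorem}

\begin{theorem}\label{thm:fpras}
For independent instances with $k=n$, a direct and persuasive scheme with expected utility at least $(1-\eps)\opt_n$ can be computed in time polynomial in the input size and $1/\eps$. For constant $k$, the same holds for an almost direct scheme with expected utility at least $(1-\eps)(1-1/k)\opt_k$.
\end{theorem}

For a non-negative measure $\pi$ on $\Theta$, write $\pi[f]=\sum_\theta\pi(\theta)f(\theta)$. For a matrix $\lambda\ge0$, let $L_i^\lambda=\sv_i+\sum_j\lambda_{ij}(\rv_i-\rv_j)$. For $S\subseteq[n]$ define
\begin{align}
W(S,\pi)&=\max\Big\{\sum_{i\in S}\pi[\varphi_i\sv_i]\ :\ \varphi\ge0,\ \sum_{i\in S}\varphi_i\le1,\ \pi[\varphi_i(\rv_i-\rv_j)]\ge0\text{ for }i\in S,\,j\in[n]\Big\}\notag\\
&=\min_{\lambda\ge0}\ \pi\Big[\max_{i\in S}(L_i^\lambda)^+\Big].\label{eq:dual}
\end{align}
The second line is LP duality. We have $\opt_k\le\max_{|S|\le k}W(S,q)$.

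\subsection{Importance Sampling}

Let $\nu$ be a distribution on $\Theta$ with full support. A tuple $\theta^1,\dots,\theta^N$ defines the measure $\hat q$ that puts weight $q(\theta^t)/(N\nu(\theta^t))$ on each $\theta^t$. If the tuple is drawn i.i.d.\ from $\nu$, we call $\hat q$ a \emph{$\nu$-sample}.

The scheme Resample$(S,\nu,N)$ puts the true state at a uniformly random position of the tuple and draws the other entries from $\nu$. It finds an optimal solution $\varphi$ for $W(S,\hat q)$ by a deterministic rule that sees only the tuple. It then recommends $i$ with probability $\varphi_i(\theta)$, where $\theta$ is the true state, and otherwise sends the dummy signal.

\begin{lemma}\label{lem:resample}
All recommendations of Resample are persuasive. Its utility is at least $\E[W(S,\hat q)]$ for a $\nu$-sample $\hat q$. If $S=[n]$, no dummy signal is needed.
\end{lemma}
\begin{proof}
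Given that the true state is at position $t$, the tuple has density $q(\theta^t)/\nu(\theta^t)$ with respect to $\nu^N$. Averaging over $t$ gives, for every function $f$,
\[
\E\big[f(\theta)\one\{i\text{ is recommended}\}\big]=\E_{\nu^N}\big[\hat q[\varphi_if]\big].
\]
Apply this to $f=\rv_i-\rv_j$ and $f=\sv_i$. If $S=[n]$, give the unused probability in each state to the receiver's best action in that state. This preserves all constraints.
\end{proof}

It remains to find good $S$ and $\nu$. A function on $\Theta$ is \emph{additive} if it has the form $\sum_jf_j(\theta_j)$. Each $L_i^\lambda$ is additive. For $M\ge1$, we say that $\nu$ \emph{$M$-covers} a function $a:\Theta\to[0,1]$ if
\[
q(\theta)\,a(\theta)\,|f(\theta)|\le M\,\nu(\theta)\,q\big[a|f|\big]\qquad\text{for all }\theta\text{ and all additive }f.
\]

\begin{lemma}\label{lem:sample}
Suppose that $\nu$ $M$-covers $a$, and fix a function $b$ with $0\le b\le a$. Let $m=\sum_j|\Theta_j|$. A $\nu$-sample of size polynomial in $M$, $m$, $1/\eta$ and $\log(1/\delta)$ has the following property with probability $1-\delta$. For all additive $f$,
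\[
\big|\hat q[bf^+]-q[bf^+]\big|\le\eta\,q\big[a|f|\big]\qquad\text{and}\qquad\big|\hat q[bf]-q[bf]\big|\le\eta\,q\big[a|f|\big].
\]
\end{lemma}
\begin{proof}
The restrictions of additive functions to the support of $a$ form a space of dimension at most $m$, with norm $q[a|f|]$. For a unit vector $f$, $\hat q[bf^+]$ is an average of i.i.d.\ variables in $[0,M]$ with mean $q[bf^+]$. Both quantities are $M$-Lipschitz in $f$. The unit sphere has an $\eta/(8M)$-net of size at most $(24M/\eta)^m$. Hoeffding's inequality and a union bound give error $\eta/4$ on the net, and hence $\eta/2$ on the sphere. The second claim follows from $f=f^+-(-f)^+$.
\end{proof}

The next lemma provides covers for approximate halfspaces. Its proof is in Appendix~\ref{app:knap}.

\begin{lemma}\label{lem:knap}
Given an additive function $L$ with rational values and $\eta>0$, we can construct a set $H\subseteq\{L>0\}$ with $q[\one_HL]\ge(1-\eta)q[L^+]$ and a distribution $\nu$ that $M_0$-covers $\one_H$. The construction, membership in $H$, and evaluating and sampling $\nu$ take time polynomial in the input size and $1/\eta$. The number $M_0$ and the encoding lengths of the values $\nu(\theta)$ have polynomial bounds that do not depend on $L$.
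\end{lemma}

\subsection{A Fractional Solution}

Let $\mathcal F$ be either the family of all sets of at most $k$ actions, with $c=1-1/e$, or a single set, with $c=1$. Let $W^*=\max_{S\in\mathcal F}W(S,q)$ and $\eta\le1/12$.

\begin{lemma}\label{lem:frac}
An algorithm with running time polynomial in the input size and $1/\eta$ does the following with probability $1-\eta$. It either reports correctly that $W^*=0$, or it finds a number $V\ge c(1-6\eta)W^*$, a convex combination $y$ of indicator vectors of sets in $\mathcal F$, and a distribution $\nu$ of full support that can be evaluated and sampled efficiently. In the second case there are functions $a_i$ and numbers $v_i\ge0$ such that:
\begin{enumerate}
\item[(i)] $0\le a_i\le y_i$, $\sum_ia_i\le1$, and $\nu$ $M$-covers every $a_i$, for a polynomially bounded $M$;
\item[(ii)] $\sum_iv_i\ge V/(1+\eta)$;
\item[(iii)] if $v_i>0$, then $q[a_i(L_i^\lambda)^+]\ge\max\{v_i,\frac13q[a_i|L_i^\lambda|]\}$ for all $\lambda\ge0$.
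\end{enumerate}
\end{lemma}
\begin{proof}
\emph{An oracle.} Given $\lambda\ge0$, apply Lemma~\ref{lem:knap} with accuracy $\eta/n$ to each $L_i^\lambda$, obtaining $H_i$ and $\nu_i$. The distribution $\nu^\lambda=(q+\sum_i\nu_i)/(n+1)$ $M_1$-covers every $\one_{H_i}$, where $M_1=(n+1)M_0$. Let $Y_i=\one_{H_i}L_i^\lambda\ge0$ and $F(S)=q[\max_{i\in S}Y_i]$. By~\eqref{eq:dual},
\[
F(S)\ \ge\ q\Big[\max_{i\in S}(L_i^\lambda)^+\Big]-\frac\eta n\sum_{i\in S}q\big[(L_i^\lambda)^+\big]\ \ge\ (1-\eta)W(S,q).
\]
Pointwise, $(q/\nu^\lambda)\max_{i\in S}Y_i\le M_1\sum_{i\in S}q[Y_i]\le nM_1F(S)$. By Hoeffding's inequality, one $\nu^\lambda$-sample of polynomial size therefore estimates all $2^n$ values $F(S)$ within a factor $1\pm\eta$, with high probability. The estimate is a monotone submodular function of $S$, so the greedy algorithm maximizes it over sets of size $k$ within a factor $1-1/e$~\cite{NWF}. For both kinds of family we obtain $S\in\mathcal F$ with $F(S)\ge c(1-3\eta)W^*$.

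Let $i^*(\theta)$ be the first index in $S$ that maximizes $Y_i(\theta)$. Define
\[
\varphi_i=\one_{H_i}\cdot\big((1-\eta)\one\{i=i^*\}+\eta/n\big)\quad\text{for }i\in S,\qquad\varphi_i=0\quad\text{otherwise.}
\]
Then $\sum_i\varphi_i\le1$, and $\nu^\lambda$ $(nM_1/\eta)$-covers every $\varphi_i$. The oracle draws a fresh $\nu^\lambda$-sample $\hat q$ and returns the affine function $\ell(\lambda')=\sum_i\hat q[\varphi_iL_i^{\lambda'}]$. By Lemma~\ref{lem:sample}, with high probability,
\begin{equation}\label{eq:col}
\Big|\ell(\lambda')-\sum_iq[\varphi_iL_i^{\lambda'}]\Big|\le\eta\sum_iq\big[\varphi_i|L_i^{\lambda'}|\big]\qquad\text{for all }\lambda'.
\end{equation}
Since $\varphi_iL_i^\lambda\ge0$, this implies $\ell(\lambda)\ge(1-\eta)^2F(S)\ge c(1-5\eta)W^*$. The encoding length of $\ell$ has a polynomial bound that does not depend on $\lambda$.

\emph{The ellipsoid method.} We use the following property of this method~\cite[Chapter~6]{GLS}. If every query point is answered by a violated inequality of encoding length at most $B$, then after a number of queries polynomial in $B$ and the dimension, the returned inequalities have no common solution.

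Fix a target $V$. If a query $\lambda$ has a negative entry, return the corresponding non-negativity constraint. Otherwise call the oracle. If $\ell(\lambda)>V$, return the inequality $\ell(\cdot)\le V$. If not, abort the run. No run with $V<c(1-5\eta)W^*$ aborts.

Start with $V$ equal to the largest sender value, and multiply $V$ by $1-\eta$ until a run does not abort. Then $V\ge c(1-6\eta)W^*$. By~\eqref{eq:dual}, $W(S,q)$ is the value of an LP with $n^2+1$ variables whose inequalities have polynomial encoding length. So $W^*$ is either 0 or at least $2^{-\mathrm{poly}}$, and after polynomially many aborted runs we can report $W^*=0$. If each oracle call fails with probability $\delta$, the number of calls depends only polylogarithmically on $1/\delta$. An inverse polynomial $\delta$ thus makes all calls succeed with probability $1-\eta$.

\emph{The solution.} Let $\ell_1,\dots,\ell_T$ be the answers in the last run. No $\lambda\ge0$ satisfies $\ell_t(\lambda)\le V$ for all $t$. By LP duality, we can compute a convex combination of the $\ell_t$ that is at least $V$ for all $\lambda\ge0$. Let $a_i$ and $y$ be the same combination of the corresponding functions $\varphi_i$ and indicator vectors. Let $\nu$ be the uniform mixture of the $T$ distributions $\nu^\lambda$. Then (i) holds with $M=TnM_1/\eta$.

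Let $v_i'=\inf_{\lambda\ge0}\{q[a_iL_i^\lambda]+\eta\,q[a_i|L_i^\lambda|]\}$. The function $L_i^\lambda$ depends only on row $i$ of $\lambda$, so~\eqref{eq:col} gives $\sum_iv_i'\ge V$. Setting $v_i=(v_i')^+/(1+\eta)$ yields (ii). If $v_i>0$, then for all $\lambda\ge0$,
\[
(1+\eta)\,q[a_i(L_i^\lambda)^+]-(1-\eta)\,q[a_i(L_i^\lambda)^-]\ge(1+\eta)v_i>0 .
\]
Since $1+\eta\le2(1-\eta)$, this implies (iii).
\end{proof}

If the algorithm reports $W^*=0$, we use $\nu=q$, $y=0$ and $V=0$. By Lemma~\ref{lem:resample}, a failure of the algorithm never affects persuasiveness.

\subsection{Rounding}

Both theorems follow from one observation. Fix $S$, functions $0\le b_i\le a_i$, and numbers $c_i\ge0$ with $\sum_{i\in S}c_ib_i\le1$. Fix $\sigma>3\eta$, and let $G\subseteq S$ consist of actions with $v_i>0$ and $q[b_i(L_i^\lambda)^+]\ge\sigma\,q[a_i(L_i^\lambda)^+]$ for all $\lambda\ge0$. By Lemma~\ref{lem:sample} and (iii), a $\nu$-sample of polynomial size satisfies $\hat q[b_i(L_i^\lambda)^+]\ge(\sigma-3\eta)v_i$ for all $i\in G$ and $\lambda\ge0$, with probability $1-\eta$. In that case~\eqref{eq:dual} gives
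\begin{equation}\label{eq:transfer}
W(S,\hat q)\ \ge\ \min_{\lambda\ge0}\sum_{i\in S}c_i\,\hat q[b_i(L_i^\lambda)^+]\ \ge\ (\sigma-3\eta)\sum_{i\in G}c_iv_i .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:fpras}]
Apply Lemma~\ref{lem:frac} with $\mathcal F=\{S\}$, and use~\eqref{eq:transfer} with $b_i=a_i$ and $c_i=\sigma=1$. Resample then has utility at least $(1-O(\eta))V\ge(1-O(\eta))W(S,q)$. For $k=n$ take $S=[n]$. For constant $k$, do this for all sets of size $k-1$ with $\eta=\Theta(\eps/n^k)$, and keep the set with the largest $V$. Dropping the least valuable recommendation of an optimal scheme shows that one of these sets has $W(S,q)\ge(1-1/k)\opt_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:log}]
Apply Lemma~\ref{lem:frac} to all sets of size at most $k$, with $\eta=1/12$, and suppose that it succeeds. Put each action $i$ into $S$ independently with probability $y_i/4$. If $|S|\le k-1$, output Resample for $S$ and $\nu$. Otherwise always send the dummy signal.

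Let $C=O(\log n/\log\log n)$ be the least positive integer with $C^C\ge24(n+1)$. For $i\in S$ define
\[
Z_i=\sum_{j\in S\setminus\{i\}}a_j/y_j,\qquad b_i=a_i\one\{Z_i\le C\},\qquad c_i=\frac1{(C+1)y_i}.
\]
If some $b_i(\theta)$ is positive, then $\sum_{j\in S}a_j(\theta)/y_j\le C+1$. Hence $\sum_{i\in S}c_ib_i\le1$.

Fix $i$ with $v_i>0$, and condition on $i\in S$. For each $\theta$, $Z_i(\theta)$ is a sum of independent variables in $[0,1]$ with total mean at most $1/4$. By the Chernoff bound, it exceeds $C$ with probability at most $C^{-C}$.

Consider the span of $\sv_i,\rv_1,\dots,\rv_n$ on the support of $a_i$, with norm $\|f\|=q[a_i|f|]$. By Auerbach's lemma, it has a basis of at most $n+1$ unit vectors $f_l$ in which all coordinates of any $f$ are at most $\|f\|$ in absolute value. Therefore
\[
q[(a_i-b_i)|f|]\le\Delta\|f\|,\qquad\text{where }\ \Delta=\sum_lq\big[a_i|f_l|\one\{Z_i>C\}\big].
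\]
We have $\E[\Delta]\le(n+1)C^{-C}\le1/24$, so $\Delta\le1/6$ with probability at least $3/4$. In that case (iii) gives $q[b_i(L_i^\lambda)^+]\ge\frac12q[a_i(L_i^\lambda)^+]$ for all $\lambda\ge0$. Moreover, $|S\setminus\{i\}|\ge k-1$ has probability at most $k/(4(k-1))\le1/2$.

So with unconditional probability at least $y_i/16$, the set $S$ is small enough and $i$ belongs to $G$ for $\sigma=1/2$. By~\eqref{eq:transfer} and Lemma~\ref{lem:resample}, the expected utility is $\Omega(\sum_iv_i/C)=\Omega(V/C)$. Since $V=\Omega(\opt_k)$, this is the claimed ratio. The utility never exceeds $\opt_k$, so also $V=O(C)\cdot\opt_k$, and $V$ is the claimed estimate.
\end{proof}

\section{Hardness of Approximation}\label{sec:hard}

\begin{theorem}\label{thm:hard}
There is a constant $c>0$ such that it is \NP-hard to approximate $\opt_k$ in independent instances within a factor $c\log n/\log\log n$. Unless $\NP=\textsf{RP}$, no randomized polynomial-time algorithm computes a persuasive direct or almost direct scheme whose expected utility is within this factor of $\opt_k$.
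\end{theorem}

We reduce from a packing problem. Each \emph{item} $i\in[N]$ uses a non-empty set $A_i$ of \emph{resources} from a set $U$. Let $m=N+|U|$, and for $S\subseteq[N]$ let
\[
P(S)=\max\Big\{\sum_{i\in S}x_i\ :\ x\ge0,\ \sum_{i\in S:\,e\in A_i}x_i\le1\text{ for all }e\in U\Big\}.
\]
The following gap is proved in Appendix~\ref{app:pack}.

\begin{lemma}\label{lem:pack}
Given such a system and integers $\kappa,r$ with $N\ge\kappa\ge r=\Omega(\log m/\log\log m)$, it is \NP-hard to distinguish the following cases.
\begin{description}
\item[Yes:] There are $\kappa$ items whose sets $A_i$ are pairwise disjoint.
\item[No:] $P(S)\le9\kappa/r$ for every set $S$ of at most $\kappa+1$ items.
\end{description}
\end{lemma}

\subsection{Correlated Values}

We first define the correlated values that we want to imitate. Let $K=N((N+1)m+1)$. There are $m$ \emph{scenarios}, one for each item and one for each resource. Item $i$ has weight $w_i=K^i$, and resource $e$ has weight $w_e=1$. A \emph{test} is a pair $a=(j,f)$ of an item $j$ and a resource $f\in A_j$. Let $D$ be the number of tests. The values of a test in the scenarios $e$ and $i$ are
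\[
t_{(j,f)}(e)=-K^j\one\{f=e\},\qquad t_{(j,f)}(i)=i+K^{-i}\big(i|A_i|+K^j\one\{f\in A_i\}\big).
\]

\begin{lemma}\label{lem:tests}
(a) For every item $i$ and test $a$, the weighted average of $t_a$ over the scenarios $\{i\}\cup A_i$ is $i$.
(b) For every test $a=(i,e)$ and every function $\varphi$ from scenarios to $[0,1]$,
\[
\sum_sw_s\varphi(s)\,(i+1-t_a(s))^+\le K^i\varphi(e)+(N+1)mK^{i-1}.
\]
\end{lemma}
\begin{proof}
In (a), the terms with $K^j$ cancel and the weighted sum is $i(K^i+|A_i|)$. For (b), items $s\ge i$ have $t_a(s)\ge i+1$ and contribute nothing. Every other scenario has weight at most $K^{i-1}$. Its value is non-negative, except that $t_a(e)=-K^i$.
\end{proof}

\subsection{Independent Actions}

The instance has a \emph{decoy} action for every test, one further decoy $*$, and a \emph{candidate} action for every item. Thus $n=D+1+N$. We set $k=\kappa+1$.

\paragraph{Codes}
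Every decoy has the type set $[2m]$. Type $c$ has the integer code
\[
b_c=c+Bc^2-(m+Bm^2+1),\qquad\text{where }B=2mD.
\]
The code is negative for $c\le m$ and positive for $c>m$. We give each scenario $s$ its own pair of types $c\le m<c'$. We split its weight into positive parts $w_s=\omega_c+\omega_{c'}$ with $\omega_cb_c+\omega_{c'}b_{c'}=0$. We write $t_a(c)=t_a(c')=t_a(s)$.

For a profile $\mathbf c$ of decoy types, let $I(\mathbf c)=\sum_ab_{c_a}-Db_{c_*}$, where $a$ ranges over the tests. Then $I(\mathbf c)=0$ if and only if all decoys have the same type. Indeed, since $|\sum_a(c_a-c_*)|<B$, the equation $I=0$ forces $\sum_a(c_a-c_*)=0$ and $\sum_a(c_a^2-c_*^2)=0$. These give $\sum_a(c_a-c_*)^2=0$. We call such profiles \emph{diagonal}.

\paragraph{Values of the Decoys}
Decoys are worth 0 to the sender. Let $b_{\max}=\max_c|b_c|$ and $\gamma=1/(8Db_{\max})$, and fix a test $a_0$. Define the following functions of a type:
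\[
h_a=t_{a_0}+\frac{t_a-t_{a_0}}\gamma,\qquad h_*=2t_{a_0}-\frac1D\sum_ah_a .
\]
Let $h_{\max}$ be the largest absolute value that they take, and let $\Gamma=4D(h_{\max}+N+1)$. The receiver's values are
\[
\rv_a(c)=\Gamma b_c+h_a(c),\qquad\rv_*(c)=-\Gamma b_c+h_*(c).
\]
For each test $a$, the receiver can choose a random decoy so that her expected value in profile $\mathbf c$ is
\[
T_a=\frac12\rv_*+\frac1{2D}\sum_{a'}\rv_{a'}+\gamma(\rv_a-\rv_{a_0}).
\]
This is a convex combination because $\gamma\le1/(2D)$. The codes contribute $\Gamma\big(I/(2D)+\gamma(b_{c_a}-b_{c_{a_0}})\big)$ to it, and the rest is at most $h_{\max}$ in absolute value. Therefore
\begin{equation}\label{eq:T}
T_a=t_a\ \text{ on diagonal profiles},\qquad T_a\ge\frac\Gamma{4D}-h_{\max}=N+1\ \text{ if }I\ge1 .
\end{equation}

\paragraph{Probabilities}
Let $1/\delta=(2m)^D\big(\sum_sw_s\big)(N+1+\Gamma b_{\max}+h_{\max})$. Decoy $a$ has type $c$ with probability proportional to $\delta^{-b_c}$. Decoy $*$ has type $c$ with probability proportional to $\omega_c\delta^{Db_c}$. With $Z$ the product of the normalizing constants, a profile has probability
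\[
\Pr[\mathbf c]=\delta^{-I(\mathbf c)}\,\omega_{c_*}/Z .
\]
So the two diagonal profiles of scenario $s$ have total probability $w_s/Z$. By the choice of $\delta$,
\begin{equation}\label{eq:rare}
Z\sum_{\mathbf c:\,I(\mathbf c)\le-1}\Pr[\mathbf c]\,\big(N+1+|T_a(\mathbf c)|\big)\le1 .
\end{equation}

\paragraph{Candidates}
Candidate $i$ is worth $i$ or $-i$ to the receiver, with probability $1/2$ each. It is always worth $ZK^{-i}$ to the sender. The codes are polynomially bounded, so all numbers in the instance have polynomially many bits.

\begin{lemma}\label{lem:yes}
In the Yes case, $\opt_k\ge\kappa/2$.
\end{lemma}
\begin{proof}
Let $i$ be one of the $\kappa$ items. Recommend candidate $i$ if it has value $i$ and the profile is diagonal with a scenario in $\{i\}\cup A_i$. These events are disjoint for different items. In all other states send the last signal.

Given recommendation $i$, the codes have mean 0 by the choice of $\omega$. By Lemma~\ref{lem:tests}(a), every $t_a$ has mean $i$, and hence so do $h_a$ and $h_*$. So every decoy has mean $i$. The other candidates have mean 0. The recommendation is therefore persuasive. Its probability is at least $K^i/(2Z)$, so it contributes at least $1/2$.
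\end{proof}

\begin{lemma}\label{lem:no}
Consider any scheme, and let $S$ be the set of candidates that the receiver takes with positive probability. The sender's utility is at most $P(S)+1$.
\end{lemma}
\begin{proof}
Let $\varphi_i(\mathbf c)$ be the probability that the receiver takes candidate $i$ given profile $\mathbf c$. Let $\varphi_i(s)$ be the same probability given that the profile is diagonal with scenario $s$. The numbers $x_i=\min_{e\in A_i}\varphi_i(e)$ are feasible for $P(S)$.

Fix $i\in S$ and $a=(i,e)$ with $e\in A_i$. When the receiver takes $i$, she prefers it to the random decoy for $a$. Since $\rv_i\le i$, we get $\E[\varphi_i\cdot(i-T_a)]\ge0$. Adding $\E[\varphi_i]$ to both sides gives
\[
Z\,\E[\varphi_i]\ \le\ Z\,\E\big[\varphi_i\cdot(i+1-T_a)^+\big]\ \le\ K^i\varphi_i(e)+(N+1)mK^{i-1}+1 .
\]
For the second inequality, profiles with $I\ge1$ contribute nothing by~\eqref{eq:T}. Diagonal profiles are bounded by Lemma~\ref{lem:tests}(b), and the remaining ones by~\eqref{eq:rare}. By the choice of $K$, candidate $i$ contributes $ZK^{-i}\E[\varphi_i]\le x_i+1/N$ to the sender's utility. Sum over $i\in S$.
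\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
In the No case, Lemma~\ref{lem:no} gives $\opt_k\le9\kappa/r+1\le10\kappa/r$. With Lemma~\ref{lem:yes} we have a gap of $r/20$. This is $\Omega(\log n/\log\log n)$, because $n=O(m^2)$.

Now suppose an algorithm has expected utility at least $(48/r)\opt_k$. Its utility never exceeds $\opt_k$. In the Yes case it therefore reaches $(24/r)\opt_k\ge12\kappa/r$ with probability at least $24/r$. Let $S$ be the set of candidates that it recommends. A dummy signal adds at most one candidate, which raises $P$ by at most 1. So $P(S)\ge12\kappa/r-2>9\kappa/r$. This can be checked by linear programming, and it never happens in the No case. Repeating the algorithm $O(r)$ times shows $\NP=\textsf{RP}$.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:knap}}\label{app:knap}

If $\max L\le0$, take $H=\emptyset$ and $\nu=q$. Otherwise let $q_{\min}=\min_\theta q(\theta)$ and $R=\lceil2n/(\eta q_{\min})\rceil$. Scale $L$ so that its maximum is $R$, and write $L=R-\sum_jd_j(\theta_j)$ with $d_j\ge0$. Round every $d_j$ up to an integer. This lowers $q[L^+]\ge q_{\min}R$ by at most $n$, which is at most an $\eta/2$ fraction.

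\paragraph{The Set}
Following~\cite{GKM}, we define non-decreasing functions $G_n,\dots,G_0$ on $\{0,\dots,R\}$, starting with $G_n(u)=u$. Given $G_j$, we find by binary search a set $B_j\ni0$ such that
\[
G_j([u]_j)\ge\Big(1-\frac\eta{2n}\Big)G_j(u)\qquad\text{for all }u,
\]
where $[u]_j$ is $u$ rounded down to $B_j$. We store $G_j$ on $B_j$ and set $G_{j-1}(u)=\E\big[G_j([(u-d_j)^+]_j)\big]$. The non-zero values of $G_j$ lie in $[q_{\min},R]$. So $|B_j|=O(\frac n\eta\log(R/q_{\min}))$ suffices, regardless of $L$.

A state defines a path by $u_0=R$ and $u_j=[(u_{j-1}-d_j(\theta_j))^+]_j$. Let $H=\{u_n>0\}$. On $H$ we have $L\ge u_n>0$. Backward induction on $j$ gives
\[
q[\one_HL]\ \ge\ \E[u_n]=G_0(R)\ \ge\ \Big(1-\frac\eta{2n}\Big)^n\E\Big[\Big(R-\sum_jd_j\Big)^+\Big]\ \ge\ (1-\eta)q[L^+].
\]

\paragraph{The Distribution}
An \emph{edge} is a triple $e=(j,u_{j-1},\theta_j)$. Let $H_e$ be the set of states in $H$ whose path uses $e$, and let $m_0$ be the number of edges with $H_e\ne\emptyset$. Let $\nu$ be the uniform mixture of the $m_0$ distributions $q(\cdot\mid H_e)$. Dynamic programming over the paths computes the numbers $q(H_e)$ and samples from $\nu$. If $\theta\in H$ uses the edges $e_1,\dots,e_n$, then
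\[
\nu(\theta)=\frac{q(\theta)}{m_0}\sum_j\frac1{q(H_{e_j})},
\]
and the encoding length of this number is bounded independently of $L$.

Let $f$ be additive. On $H$ write $f=\E[f\mid H]+\sum_j\Delta_j$, where
\[
\Delta_j=\E[f\mid H,\theta_1,\dots,\theta_j]-\E[f\mid H,\theta_1,\dots,\theta_{j-1}].
\]
Given $H$ and $\theta_1,\dots,\theta_j$, the law of the remaining types depends only on $u_j$. Since $f$ is additive, $\Delta_j$ is therefore constant on $H_{e_j}$. Hence $q(H_{e_j})|\Delta_j(\theta)|\le q[\one_H|\Delta_j|]\le2q[\one_H|f|]$. Also $q(H_{e_1})\,|\E[f\mid H]|\le q[\one_H|f|]$. Together,
\[
|f(\theta)|\le3\,q[\one_H|f|]\sum_j\frac1{q(H_{e_j})},
\]
so $\nu$ $3m_0$-covers $\one_H$. \qed

\section{Proof of Lemma~\ref{lem:pack}}\label{app:pack}

A \emph{label cover} instance is a bipartite multigraph with an alphabet $\Sigma$ and a partial map $\pi:\Sigma\to\Sigma$ on each edge. A labeling satisfies an edge if $\pi$ maps the left label to the right label. The value of the instance is the largest fraction of edges that a labeling satisfies. Dinur and Steurer~\cite[Corollary~1.4]{DS} prove that for every constant $c$, it is \NP-hard to decide whether an instance of size $s$ with $|\Sigma|\le s$ has value 1 or at most $(\log s)^{-c}$. (Edge weights, if present, can be rounded to parallel edges at the cost of a constant factor in the value.) Let $r=\lfloor\log s/\log\log s\rfloor$, so that $r^r\le s$. With $c=6$ and $s$ large, the value in the second case is at most $1/(2r^5)$.

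\paragraph{Regularity}
Delete isolated vertices, and let $\Delta$ be the largest left degree. Replace each left vertex $v$ by $r^3\deg(v)$ copies, and give each copy $\Delta$ edges by cycling through the edges of $v$. The number of edges grows by a factor $r^3\Delta$, and each old edge gets at most $2r^3\Delta$ copies. For fixed right labels, all copies of $v$ have the same best label. So value 1 is preserved, and in the second case the value is at most $r^{-5}$. All left degrees are now equal, and no left vertex accounts for more than an $r^{-3}$ fraction of the edges at a right vertex. Let $\kappa\ge r^3$ be the new number of left vertices.

\paragraph{Tuples and Colorings}
Fix a prime $Q$ of polynomial size that exceeds $r^2$, $|\Sigma|$, and all degrees. We draw a random \emph{tuple} of $r$ edges as follows. Pick a right vertex $w$ with probability proportional to its degree $g$, and number its edges by $\mathbb Z_g$. Pick $\alpha,\beta\in\mathbb Z_Q$ and $\zeta\in\mathbb Z_g$ uniformly. The $j$-th edge has number $\zeta+((\alpha+\beta j)\bmod Q)$ modulo $g$. Call its left endpoint $v_j$ and its map $\pi_j$. There are polynomially many tuples, and each $v_j$ is a uniform left vertex. Given $w$, any two entries take any given pair of values with probability at most $4/g^2$.

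We also need a family $\mathcal C$ of \emph{colorings} $f:\Sigma\to[r]$ such that every assignment of colors to at most $r$ labels extends to some $f\in\mathcal C$. The maps $z\mapsto((\alpha z+\beta)\bmod Q)\bmod r^2$ with $\alpha\ne0$ have collision probability at most $1/r^2$~\cite{CW}. So one of them is injective on any given $r$ labels. Compose them with all maps $\mathbb Z_{r^2}\to[r]$ that differ from the constant 1 in at most $r$ places. Then $|\mathcal C|\le Q^2r^{3r}=s^{O(1)}$.

\paragraph{The System}
The items are the pairs $(v,\ell)$ of a left vertex and a label. Each left vertex has a resource that is used by all its items. There is also a resource for each tuple and each $f\in\mathcal C$. It is used by the items $(v_j,\ell)$, $j\in[r]$, for which $\pi_j(\ell)$ is undefined or has color $j$. Thus $m=s^{O(1)}$ and $r=\Omega(\log m/\log\log m)$.

Suppose a labeling satisfies all edges, and take the $\kappa$ items that it defines. Consider a tuple at a vertex $w$ with label $\ell_w$. Among these items, only the one at $v_j$ with $j=f(\ell_w)$ uses the resource for this tuple and $f$. So we are in the Yes case.

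Now suppose the value is at most $r^{-5}$. Let $|S|\le\kappa+1\le2\kappa$, and let $x$ be feasible for $P(S)$. The items at any one vertex have total $x$-value at most 1. Delete all items at vertices with more than $r$ items in $S$. This loses at most $2\kappa/r$. Let $X$ be the remaining $x$-value, and let $S_v$ be the remaining list of labels at $v$.

Two edges at the same right vertex \emph{collide} if they have the same left endpoint, or if the images of the two lists under their maps intersect. Consider the following random labeling. Each left vertex takes a uniform label from its list. Each right vertex picks a uniform incident edge and takes the image of a fresh uniform label from that edge's list. Labels that are left undefined are set arbitrarily. This labeling shows that, for $w$ drawn by degree, two independent uniform edges at $w$ have intersecting images with probability at most $r^2\cdot r^{-5}$. So they collide with probability at most $2r^{-3}$. A random tuple therefore contains a collision with probability at most $\binom r2\cdot4\cdot2r^{-3}\le4/r$.

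In a tuple without collisions, any $r$ of the items at $v_1,\dots,v_r$ prescribe consistent colors, so they share a resource. The total $x$-value at these vertices is then at most $1+\sum_j|S_{v_j}|/r$. For any tuple, the sum over $j$ of the $x$-value at $v_j$ is at most $r$. Taking expectations,
\[
\frac{rX}\kappa\ \le\ 1+\frac{|S|}\kappa+r\cdot\frac4r\ \le\ 7 .
\]
Hence $P(S)\le7\kappa/r+2\kappa/r$, and we are in the No case. \qed

\end{document}
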